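# A short proof of the Gao–Ng rigidity theorem for maps between hyperquadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Ng proved a rigidity theorem for holomorphic maps between possibly degenerate real hyperquadrics. It contains theorems of Faran, Baouendi–Huang and Baouendi–Ebenfelt–Huang. We prove all four of its cases by one elementary argument, which exhibits $2k+1$ linearly independent functions on a $k$-plane tangent to the hyperquadric. Only linear algebra, power series and the identity theorem are used.

## 1. Introduction

Let $E=\mathbb C^{r,s,t}$ carry a Hermitian form $\langle\cdot,\cdot\rangle$, linear in the first variable, with $r$ positive, $s$ negative and $t$ zero eigenvalues. Let $R=E^\perp$ be its radical, and put $\kappa=\min\{r,s\}$. Similarly let $E'=\mathbb C^{r',s',t'}$. A point $[z]$ is *positive* if $\langle z,z\rangle>0$ and *null* if $\langle z,z\rangle=0$. A subspace is *null* if the form vanishes identically on it.

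Throughout, $U\subset\mathbb PE$ is a connected open set containing a null point, and $f:U\to\mathbb PE'$ is holomorphic. Following [GN1], we call $f$

- *orthogonal* if $p\perp q$ implies $f(p)\perp f(q)$;
- *null* if its image lies in the projectivization of a null subspace;
- *linear* if it is induced by a linear map $E\to E'$, and *standard* if that map can be chosen to preserve the forms (it need not be injective on $R$);
- *quasi-linear* (resp. *quasi-standard*) if it is linear (resp. standard), or if there is a nontrivial orthogonal decomposition $E'=P\oplus P'$ such that $\pi_P\circ f$ is linear (resp. standard) and $\pi_{P'}\circ f$ is null. Here the projections are rational maps.

**Theorem 1** (Gao–Ng [GN1, Theorem 1.1]). *An orthogonal map $f$ is null or quasi-linear under each of the following conditions:*

*(i) $r,s\ge2$ and $\min\{r',s'\}\le\kappa$;*

*(ii) $t=0$ and $\min\{r',s'\}\le2\kappa-2$;*

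*(iii) $t=0$ and $r'+s'\le2(r+s)-3$.*

*It is quasi-standard if one of these holds and it maps some positive point to a positive point. It is also quasi-standard if*

*(iv) $r,s\ge2$, $r'=r$, and $f$ maps all positive points of $U$ to positive points.*

### Previous results and proofs

The case of balls in (iii) is due to Faran [Fa]. Huang [Hu] proved it under $C^2$ boundary regularity, and Xiao–Yuan [XY] treated another case of (iii). Cases (i) and (iv) extend results of Baouendi–Huang [BH] and Ng–Zhu [NZ]. Case (ii) extends Baouendi–Ebenfelt–Huang [BEH]. The proofs in [Hu, BH, BEH] use normal forms of Chern–Moser type.

The simplest proof of the whole theorem known to me is that of [GN1]. Its ingredients are:

1. a uniqueness argument on the Shilov boundary of a type-I domain, to pass from null planes to arbitrary planes;
2. a hyperplane restriction theorem, derived in [GN2] from Green's theorem and proved analytically, in the range needed, in [G1];
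3. the linearity of nondegenerate holomorphic maps that send lines to lines;
4. an induction by repeated projections of the target, with separate low-dimensional cases;
5. a further induction on orthogonal complements for (iv).

Gao's proof of (iii) for pairs of maps [G1] also uses ingredients 2–4.

### What is new

The contribution of this paper is a proof that uses none of these five ingredients. It needs no normal form for the map and no induction, and it does not invoke Huang's lemma. All cases follow from one dimension count, Lemma 3, and degenerate sources and targets need no separate reduction. The proof directly gives the following statement.

**Theorem 2.** *Let $r,s\ge1$, and let $t,t'$ be arbitrary. Suppose that $f$ maps null points to null points, that $f$ is not null, and that one of the following holds:*

*(a) $\min\{r',s'\}\le2\kappa-2$;*

*(b) $r'+s'\le2(r+s)-3$;*

*(c) $r'\le r+\kappa-2$, and $f$ maps all positive points of $U$ to positive points.*

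*Then there are a sign $\sigma=\pm1$, a linear map $T:E\to E'$ with $\langle Tz,Tw\rangle=\sigma\langle z,w\rangle$, and a null subspace $Q\perp TE$, such that*

$$f([z])\in\mathbb P(\mathbb C\,Tz+Q)\qquad\text{for all }[z]\in U\setminus\mathbb PR. \tag{1}$$

Theorem 2 is somewhat more general than Theorem 1, but I do not claim the extra range as new. The passage to $t>0$ was obtained by Gao [G2] and by Huang–Xiao [HX]. The bound in (c) occurs, for nondegenerate forms, in [BEH, Theorem 1.1].

The idea of measuring the spans of images of planes comes from [Fa] and [GN1]. Lemma 3 is in the spirit of Huang's lemma [Hu] and its extensions in [Xi, G2]. The last step, from a factored kernel to a linear map, is an argument of Calabi's type [Ca] that also appears in [G2]. No result from these papers is assumed below.

## 2. Proof of Theorem 2

### Step 1. Factoring the kernel

The set $U$ contains a null point outside $\mathbb PR$: if the given null point lies in $\mathbb PR$, add to it a small null vector outside $R$. Choose linear coordinates on $E$ in which this point is $[1,0,0]$ and

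$$\langle(z_0,x,u),(w_0,y,v)\rangle=u\bar w_0+z_0\bar v+\sum_j\varepsilon_jx_j\bar y_j .$$

Here $\varepsilon_j\in\{1,-1,0\}$, and the last sum has signature $(r-1,s-1,t)$. We work in the chart $X=\{z_0=1\}$ and regard its points as vectors of $E$. For $z=(1,x,u)$ and $w=(1,y,v)$ put

$$\rho(z,w)=\langle z,w\rangle=u+\bar v+\sum_j\varepsilon_jx_j\bar y_j,\qquad M=\{z\in X:\rho(z,z)=0\}.$$

Let $F$ be a holomorphic lift of $f$ to $E'\setminus\{0\}$ near $(1,0,0)$, and set

$$K(z,w)=\langle F(z),F(w)\rangle .$$

If $K\equiv0$, the values of $F$ span a null subspace, and $f$ is null by the identity theorem. So $K\not\equiv0$.

The functions $x$, $\bar y$, $\tau=(u-\bar v)/2i$ and $\rho$ are holomorphic coordinates on the space of pairs $(z,\bar w)$. Expanding in them, we write

$$K=\rho^mA,\qquad A|_{\rho=0}\not\equiv0. \tag{2}$$

The pairs with $z=w\in M$ are given by $\rho=0$, $y=x$, $\tau\in\mathbb R$. A power series in $(x,\bar y,\tau)$ that vanishes on this set is zero. Hence $A(p_0,p_0)\ne0$ for some $p_0\in M$. Since $K(p_0,p_0)=0$, we have $m\ge1$.

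Fix a small Euclidean ball $D\subset X$ about $p_0$ such that $A$ has no zeros on $D\times D$. By (2), $F$ preserves orthogonality on $D$, and $A(w,z)=\overline{A(z,w)}$.

### Step 2. Counting functions on a tangent plane

For $p\in M\cap D$, the complex tangent space of $M$ is

$$H_p=\{\xi\in E:\xi_0=0,\ \langle\xi,p\rangle=0\}.$$

It has signature $(r-1,s-1,t)$ and radical $R$. A *tangent $k$-plane at $p$* will mean an affine plane $L=p+N$, where $N\subset H_p$ is a $k$-dimensional subspace with $N\cap R=0$.

Let $F_0:D\to\mathbb C^{r',s'}$ be $F$ modulo the radical of $E'$, so that $K(z,w)=\langle F_0(z),F_0(w)\rangle$. Put

$$S(L)=\operatorname{span}F_0(L\cap D).$$

**Lemma 3.** *Let $L$ be a tangent $k$-plane at $p$ with $\dim S(L)\le2k$. Then $k\ge1$, $m=1$, and for every $w\in D$ the function $a_w=A(\cdot,w)/A(\cdot,p)$ is constant on $L\cap D$.*

*Proof.* We restrict all functions to the convex set $L\cap D$. Since $L\perp p$, we have there

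$$\lambda_w:=\rho(\cdot,w)=\langle\cdot,w-p\rangle .$$

Let $W$ be the span of the functions

$$\lambda_w^m\,a_w=\frac{\langle F_0(\cdot),F_0(w)\rangle}{A(\cdot,p)},\qquad w\in D .$$

Each numerator is a linear form on $S(L)$ composed with $F_0$. Hence $\dim W\le2k$.

Every affine function $\lambda$ on $L$ extends to a linear form on $\mathbb Cp\oplus N$. This space meets $R$ trivially, so $\lambda=\langle\cdot,\xi\rangle$ for some $\xi\in E$. Subtracting a multiple of $p$, we may assume $\xi_0=0$. Then for small real $\delta$,

$$p+\delta\xi\in D\qquad\text{and}\qquad\lambda_{p+\delta\xi}=\delta\lambda. \tag{3}$$

Thus $\lambda^ma_{p+\delta\xi}\in W$ for small $\delta\ne0$. Let $\delta\to0$. Since $a_p=1$ and $W$ is finite-dimensional, we get $\lambda^m\in W$. These powers span the polynomials of degree at most $m$, so $W$ contains all such polynomials.

In particular $1\in W$, so $k\ge1$. If $m\ge2$, then $W$ contains $1$, the $k$ coordinates of $L$, and their squares. These are $2k+1$ independent functions, which is impossible. Hence $m=1$.

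Now suppose that some $a_w$ is nonconstant. Since $a_w(z)-a_w(z')$ is antiholomorphic in $w$, the function $a_w$ is then nonconstant for a dense set of $w\in D$.

Let $\Omega\subset D^k$ be the set of tuples $(w_1,\dots,w_k)$ for which $\lambda_{w_1},\dots,\lambda_{w_k}$ are affine coordinates on $L$ with origin in $D$. This set is open, and it is nonempty by (3). For each $j$, consider the open condition on $\Omega$

$$a_{w_j}\text{ is nonconstant on the $j$-th coordinate axis.} \tag{$*_j$}$$

This condition is also dense. First move $w_j$ slightly so that $a_{w_j}$ is nonconstant on $L\cap D$. Then, for $i\ne j$, replace $w_i$ by $w_i-\bar c_i(w_j-p)$ with $c_i\in\mathbb C$ small. This fixes the origin and turns the $j$-th axis into the line $\{\lambda_{w_i}=c_i\lambda_{w_j},\ i\ne j\}$. These lines all pass through the origin and cover a nonempty open subset of $L\cap D$. So $a_{w_j}$ cannot be constant on each of them.

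Hence some tuple in $\Omega$ satisfies $(*_1),\dots,(*_k)$ simultaneously. The $2k+1$ functions

$$1,\qquad\lambda_{w_1},\dots,\lambda_{w_k},\qquad\lambda_{w_1}a_{w_1},\dots,\lambda_{w_k}a_{w_k}$$

all lie in $W$. Suppose that $\alpha+\sum_j\lambda_{w_j}(\beta_j+\gamma_ja_{w_j})=0$. Evaluating at the origin gives $\alpha=0$. On the $j$-th axis we then get $\beta_j+\gamma_ja_{w_j}=0$, so $\beta_j=\gamma_j=0$ by $(*_j)$. The functions are therefore independent, contradicting $\dim W\le2k$. ∎

### Step 3. Each hypothesis gives $\dim S(L)\le2k$

Let $p\in M\cap D$, and let $C$ be any complement of $R$ in $H_p$. It is nondegenerate of signature $(r-1,s-1)$. Note that $\langle p+\xi,p+\eta\rangle=\langle\xi,\eta\rangle$ for $\xi,\eta\in C$. We choose $L=p+N$ as follows.

**Case (a).** Let $N$ be any maximal null subspace of $C$, so $k=\kappa-1$. Any two points of $L$ are orthogonal, so $S(L)$ is null. Hence

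$$\dim S(L)\le\min\{r',s'\}\le2k .$$

**Case (b).** Let $N=C$, so $k=r+s-2$. The space $S(L)$ is orthogonal to $F_0(p)$, and $F_0(p)\neq0$ because $K(\cdot,p)\not\equiv0$. Hence

$$\dim S(L)\le r'+s'-1\le2k .$$

**Case (c).** Take $N$ as in (a). The orthogonal complement of $N$ in $C$ contains $r-\kappa$ pairwise orthogonal positive vectors $e_i$, which we take small. The points $p+e_i\in D$ are positive, pairwise orthogonal, and orthogonal to $L$. So the vectors $F_0(p+e_i)$ span a positive definite space of dimension $r-\kappa$. Its orthogonal complement has signature $(r'-r+\kappa,s')$ and contains the null space $S(L)$. Hence

$$\dim S(L)\le r'-r+\kappa\le2k .$$

So Lemma 3 applies in every case. In particular $m=1$ and $k\ge1$.

Since $k\geq 1$, the subspaces $N$ allowed above together span $H_p$. Indeed, in case (b) every vector of $H_p\setminus R$ lies in one of them. In cases (a) and (c) every null vector of $H_p\setminus R$ lies in one of them, and these vectors span $H_p$ because $H_p$ is indefinite when $\kappa\ge2$.

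### Step 4. The function $A$ is a product

Fix $w\in D$, and consider the holomorphic function $h=A(\cdot,w)/A(\cdot,p_0)$ on $D$. On each plane of Step 3 it equals $a_w/a_{p_0}$, which is constant by Lemma 3. Therefore $dh$ vanishes on $H_p$ for every $p\in M\cap D$. In coordinates,

$$h_{x_j}=\varepsilon_j\bar x_j\,h_u\qquad\text{on }M\cap D,\text{ for all }j. \tag{4}$$

Since $k\ge1$, some $\varepsilon_j$ is nonzero. For this $j$, apply to (4) the vector field $\partial_{\bar x_j}-\varepsilon_jx_j\partial_{\bar u}$. It is tangent to $M$ and kills holomorphic functions, so we get $h_u=0$ on $M\cap D$. By (4), all first derivatives of $h$ now vanish on the real hypersurface $M\cap D$, and hence on $D$.

So $h$ is constant, that is, $A(z,w)=A(z,p_0)A(p_0,w)/A(p_0,p_0)$. Let $\sigma$ be the sign of the real number $A(p_0,p_0)$, and let $\varphi=A(\cdot,p_0)/|A(p_0,p_0)|^{1/2}$. Then $A(z,w)=\sigma\varphi(z)\overline{\varphi(w)}$. Since $m=1$, the lift $G=F/\varphi$ of $f$ satisfies

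$$\langle G(z),G(w)\rangle=\sigma\langle z,w\rangle\qquad(z,w\in D). \tag{5}$$

### Step 5. The linear map

Choose $z_1,\dots,z_{r+s}\in D$ forming a basis of $E$ modulo $R$. Define a linear map $T$ by $Tz_i=G(z_i)$ and $T|_R=0$. By (5),

$$\langle T\xi,T\eta\rangle=\sigma\langle\xi,\eta\rangle,\qquad\langle G(z),T\eta\rangle=\sigma\langle z,\eta\rangle\qquad(\xi,\eta\in E,\ z\in D).$$

Thus $\Psi(z)=G(z)-Tz$ is orthogonal to $TE$. Using (5) again, we get $\langle\Psi(z),\Psi(w)\rangle=0$. So $Q=\operatorname{span}\Psi(D)$ is null and orthogonal to $TE$, and (1) holds on $D$.

The space $TE$ is nondegenerate, so $Tz\notin Q$ for $z\notin R$. For such $z$, condition (1) says that $Tz$ and a lift of $f([z])$ are linearly dependent modulo $Q$. This is an analytic condition, so by the identity theorem (1) holds on all of $U\setminus\mathbb PR$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

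An orthogonal map sends null points to null points. In all four cases $r,s\ge1$; in (ii) and (iii) this holds because $t=0$ and a null point exists. Conditions (i) and (ii) each imply (a), condition (iii) implies (b), and condition (iv) implies (c).

Suppose that $f$ is not null, and apply Theorem 2. If $Q=0$, then $f$ is induced by $T$. Otherwise put $P=TE$. Since $P$ is nondegenerate, $E'=P\oplus P^\perp$. By (1), $\pi_P\circ f$ is induced by $T$, and $\pi_{P^\perp}\circ f$ takes values in $\mathbb PQ$. So $f$ is quasi-linear, and it is quasi-standard if $\sigma=1$.

Finally, suppose that $f$ maps some positive point $[z]$ to a positive point. This is automatic in case (iv), since $U$ contains positive points. Then $f$ is not null, and $f([z])=[cTz+q]$ with $c\in\mathbb C$ and $q\in Q$. Positivity gives $\sigma|c|^2\langle z,z\rangle>0$, so $\sigma=1$. ∎

**Remark.** Suppose that $t'=0$ and that $f$ is not null. In cases (i) and (iv), and in Faran's case $r=r'=1$ of (iii), the space $P$ uses up all the positive or all the negative squares of $E'$. Then $P^\perp$ is definite or zero, so $Q=0$ and $f$ is linear. This recovers the sharper conclusions that [GN1] states in those cases.
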